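# The deformation spaces of linear free divisors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which germs occur as deformation spaces of linear free divisors. Every linear free divisor has a convergent universal admissible deformation, whose base is a germ of a scheme of finite type over $\mathbb Q$. Conversely, every such germ occurs, with no additional smooth factor. In fact every scheme of finite type over $\mathbb Q$ is, Zariski locally, the base of an everywhere universal family of pairwise non-isomorphic linear free divisors. We also show that every Koszul free divisor has a hull.

## 1. Introduction

In this article we describe all local moduli spaces of linear free divisors. Following K. Saito [Sa], a reduced hypersurface $D\subset\mathbb C^n$ is *free* when its module $\operatorname{Der}(-\log D)$ of logarithmic vector fields is locally free. Following Buchweitz and Mond [BM], it is *linear* when this module has a basis of fields with linear coefficients. These fields span an $n$-dimensional Lie algebra, and $D$ is the complement of an open orbit of the corresponding group.

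Linearity is a very restrictive condition. In dimension at most four there are only finitely many examples [GMNS], and those coming from quivers [BM] are indexed by discrete data. Torielli [To], noting that no non-trivial family was known, introduced *admissible* deformations, which are those along which all logarithmic vector fields extend. He proved that a linear free divisor has a hull, and that it is formally rigid if its Lie algebra is reductive. He also recorded an example of Pike in $\mathbb C^5$ with a non-trivial first order deformation. This leaves the question of which families exist, and of what their bases look like. We answer it completely.

The paper is organised as follows. Section 2 fixes the notation. In Section 3 we study deformations of an arbitrary linear free divisor and obtain the only restriction on the base.

**Theorem 1.** *Every germ $(D,0)$ of a linear free divisor has a universal admissible deformation in the analytic category. Its base is the germ, at a complex point, of a scheme of finite type over $\mathbb Q$.*

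In Section 4 we prove our main result.

**Theorem 2.** *Let $X$ be a scheme of finite type over $\mathbb Q$ and let $p\in X(\mathbb C)$. There are an affine open neighbourhood $X'$ of $p$, an integer $n$, and a form of degree $n$ in $n$ variables with coefficients in $\mathcal O(X')$, whose fibres $D_t\subset\mathbb C^n$, $t\in X'(\mathbb C)$, have the following properties.*

1. *Each $D_t$ is a linear free divisor with solvable Lie algebra.*
2. *At each $t$, the family is the universal admissible deformation of $(D_t,0)$.*
3. *The germs $(D_t,0)$ are pairwise non-isomorphic.*

**Corollary.** *A complex space germ is the base of the universal admissible deformation of a linear free divisor if and only if it is a germ of a scheme of finite type over $\mathbb Q$.*

Thus linear free divisors have moduli of every dimension, and every variety over $\mathbb Q$ has a dense open subset parametrising them. Two zero-dimensional cases are worth stating.

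- For $X=\operatorname{Spec}\mathbb Q[t]/(t^k)$, $k\ge2$, we get a divisor with non-trivial first order deformations, all of whose admissible deformations over reduced bases are trivial.
- For $X=\operatorname{Spec}K$, with $K$ a number field, we get a rigid linear free divisor with $[K:\mathbb Q]$ pairwise non-isomorphic Galois conjugates.

Section 5 is a short complement. In [To] a hull for a Koszul free divisor is obtained under extra conditions on a basis of logarithmic fields, and it is observed there that these conditions can fail. They are not needed.

**Theorem 3.** *Every germ of a Koszul free divisor has a hull.*

Theorem 2 belongs to the circle of Mnëv's universality theorem [Mn] and Vakil's "Murphy's law" [Va], and we borrow from there the idea, going back to von Staudt, of splitting equations into elementary steps. Those theorems do not apply directly, since the only linear free hyperplane arrangement is the normal crossing divisor. Enlarging a free divisor by means of an invariant Cohen–Macaulay ideal of codimension two is a construction of Buchweitz and Pike [BP], which generalises constructions of Buchweitz and Conca [BC] and of Damon and Pike. The slice argument for Theorem 1 is classical for Lie subalgebras [Ri]. What is new here is the computation of all deformations of such an enlargement, a second enlargement that forces an inclusion between ideals to persist, and three explicit ideals which together encode arithmetic.

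## 2. Basic notions

Let $V=\mathbb C^n$, with coordinates $v=(v_1,\dots,v_n)$. We identify $\mathfrak{gl}(V)$ with the space of linear vector fields; the resulting change of sign in the bracket plays no role. The *determinant* of $n$ vector fields is that of their coefficient matrix. By Saito's criterion [Sa, Theorem 1.8], $n$ logarithmic fields along a reduced divisor $V(f)$ form a basis if and only if their determinant is a unit multiple of $f$. So a linear free divisor $D$ has a homogeneous equation $f$ of degree $n$. We write $\mathfrak g$ for its Lie algebra of linear logarithmic fields.

Throughout, $A$ is a local analytic $\mathbb C$-algebra, possibly Artinian, with maximal ideal $\mathfrak m$. The sign $\equiv$ means congruence modulo $\mathfrak m$.

**Definition 2.1.** A *deformation* of $(D,0)$ over $A$ is a series $F\in A\{v\}$ with $F\equiv f$. A field $\delta=\sum a_j\partial_{v_j}$, with $a_j\in A\{v\}$, is *logarithmic for $F$* if $\delta F\in(F)$. The deformation is *admissible* if every logarithmic field for $f$ lifts to one for $F$.

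Two deformations are *isomorphic* if their ideals correspond under an $A$-automorphism of $A\{v\}$ that is $\equiv\mathrm{id}$. An admissible deformation is *universal* if every admissible deformation is isomorphic to its pull-back under a unique map of base germs.

Logarithmic fields are the same as relations among $F$ and its partial derivatives. So $F$ is admissible exactly when $A\{v\}/(F,\partial_{v_1}F,\dots,\partial_{v_n}F)$ is flat over $A$ [GLS, Proposition I.1.91]. In that case the module of logarithmic fields for $F$, tensored with $A/\mathfrak m$, is $\operatorname{Der}(-\log D)$. Hence Definition 2.1 agrees with that of [To].

**Definition 2.2.** Let $\varphi$ be an $(r+1)\times r$ matrix of linear forms. Let $\Delta=(\Delta_0,\dots,\Delta_r)$ be the row of its signed maximal minors, so that $\Delta\varphi=0$ and $\det[w|\varphi]=\sum w_j\Delta_j$. If the $\Delta_j$ have no common factor, we call $I=(\Delta_0,\dots,\Delta_r)\subset\mathbb C[v]$ a *Hilbert–Burch ideal of degree $r$*. A *deformation* $I_A\subset A[v]$ of $I$ is the ideal of maximal minors of a matrix $\varphi_A\equiv\varphi$ of linear forms over $A$.

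**Lemma 2.3.** *Let $\Delta_A$ be the row of minors of $\varphi_A$. The following hold over $A[v]$, and also after adjoining further variables.*

1. *The columns of $\varphi_A$ are a basis of the relations among the entries of $\Delta_A$.*
2. *Every row $c$ with $c\varphi_A=0$ is a multiple of $\Delta_A$.*
3. *If an $r\times(r+1)$ matrix $B$ satisfies $B\varphi_A=b\cdot1_r$, then $b\in I_A$.*

*Proof.* For $A=\mathbb C$, (1) is the Hilbert–Burch theorem, and (2) holds because $\varphi$ has rank $r$ and the $\Delta_j$ are coprime. In each degree, (1) and (2) assert the exactness of a complex $0\to M_2\to M_1\to M_0$ of finite free $A$-modules. This follows from exactness modulo $\mathfrak m$.

For (3), note that $(b\cdot1_{r+1}-\varphi_AB)\varphi_A=0$. By (2), $b\cdot 1_{r+1}-\varphi_AB=a\Delta_A$ for some column $a$. Taking traces gives $(r+1)b-rb=\Delta_Aa$. ∎

**Remark 2.4.** The degree $r$ part of $I_A$, and the module of linear relations among its generators, are free direct summands of their ambient $A$-modules. They reduce to the corresponding spaces for $I$.

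We often use the following fact. A free direct summand that is stable under some diagonal vector fields with complex coefficients is the sum of its weight components, and each component has the same rank as its reduction.

## 3. Deformation theory for linear free divisors

In this section $D=V(f)$ is a linear free divisor. We first reduce its deformations to linear algebra, and then study how they behave when $D$ is enlarged.

### 3.1. Homogeneous deformations

We call a deformation *homogeneous* if it is a form of degree $n$ in $v$.

**Lemma 3.1.** *Let $F$ be a homogeneous admissible deformation. Its linear logarithmic fields form a Lie algebra $\mathfrak g_F$, which is a free direct summand of $\mathfrak{gl}(V)\otimes A$ lifting $\mathfrak g$. They generate all logarithmic fields for $F$, and the determinant of a basis is a unit multiple of $F$.*

*Conversely, every Lie subalgebra that is a free direct summand lifting $\mathfrak g$ equals $\mathfrak g_F$, where $F$ is its determinant.*

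*Proof.* Lift a basis of $\mathfrak g$ to logarithmic fields for $F$. Their linear parts $\delta_1,\dots,\delta_n$ are still logarithmic, and by Nakayama's lemma they generate all logarithmic fields. So they are an $A$-basis of $\mathfrak g_F$.

Let $G$ be their determinant. By Cramer's rule, $G\,\partial F\in(F)$ for every constant field $\partial$. Since $f$ is reduced, we can choose $\partial$ with $\partial f$ coprime to $f$. By flatness, $\partial F$ is then a non-zero-divisor modulo $F$. Hence $G\in(F)$, and comparing degrees and reductions shows that $G$ is a unit multiple of $F$.

For the converse, the determinant $F$ of the subalgebra satisfies $\delta F=(\operatorname{tr}\operatorname{ad}\delta+\operatorname{div}\delta)F$ for each of its elements $\delta$. So $F$ is admissible, and the first part applies. ∎

**Lemma 3.2.** *Every admissible deformation is isomorphic to a homogeneous one. Two isomorphic homogeneous admissible deformations differ by a unit of $A$ and a linear substitution $\gamma\in GL_n(A)$ with $\gamma\equiv1$.*

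*Proof.* Lift the Euler field to a field $\delta$ with $\delta F=aF$. Write $A$ as a quotient of a convergent power series ring. Then $\delta$ extends to a holomorphic family of vector fields deforming the Euler field. These have a non-degenerate zero with eigenvalues close to $1$. By Poincaré's linearisation theorem with parameters, a coordinate change $\equiv\mathrm{id}$ makes $\delta$ linear.

Let $\phi_t$ be the flow of $\delta$, and put $b=\int_{-\infty}^0(a-a(0))\circ\phi_t\,dt$. Then $\delta b=a-a(0)$, and $b\equiv0$ because $a\equiv n$. Replacing $F$ by $e^{-b}F$, we get $\delta F=a(0)F$. On forms of degree $k\neq n$ the operator $\delta-a(0)$ is $\equiv k-n$, hence invertible. So $F$ is homogeneous.

For a homogeneous admissible deformation, the values of all logarithmic fields on all functions generate the ideal $(v_1,\dots,v_n)$, by Lemma 3.1. An isomorphism between two such deformations therefore preserves this ideal. Its linear part is the required $\gamma$. ∎

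**Lemma 3.3.** *Let $A$ be Artinian and let $\varepsilon_1,\dots,\varepsilon_s\in\mathfrak g$ be diagonal. Every admissible deformation is isomorphic to a homogeneous $F$ all of whose monomials have the same $\varepsilon_a$-weights as $f$. In particular $\varepsilon_a\in\mathfrak g_F$.*

*Proof.* Write $\varepsilon_af=\chi_af$, and choose $0\neq\eta\in\mathfrak m$ with $\mathfrak m\eta=0$. By induction on the length of $A$, we may assume $F=F'+\eta H$. Here $F'$ has weight $\chi$, and $H\in\mathbb C[v]$ has no component of weight $\chi$.

Modulo $\eta$, the field $\varepsilon_a$ is logarithmic. By Lemma 3.1 some $\varepsilon_a+\eta\xi$, with $\xi\in\mathfrak{gl}(V)$, lies in $\mathfrak g_F$. This gives
$$(\varepsilon_a-\chi_a)H\in\mathfrak{gl}(V)f\quad\text{for all }a.$$
The space $\mathfrak{gl}(V)f$ is graded by weight, so it contains every weight component of $H$. Thus $H=\zeta f$ for a linear field $\zeta$, and the substitution $1-\eta\zeta$ removes $H$. ∎

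### 3.2. The universal deformation

*Proof of Theorem 1.* Let $\Lambda\subset\operatorname{Gr}(n,\mathfrak{gl}_n)$ be the closed $\mathbb Q$-subscheme of Lie subalgebras. By Lemmas 3.1 and 3.2, isomorphism classes of admissible deformations over $A$ are the $A$-points of the germ $(\Lambda,\mathfrak g)$, modulo conjugation by matrices $\gamma\equiv1$.

A matrix normalising $\mathfrak g$ preserves $f$ up to a scalar. So the stabiliser of $\mathfrak g$ in $GL_n$ has Lie algebra $\mathfrak g$. Choose a vector space complement $\mathfrak c$ of $\mathfrak g$ in $\mathfrak{gl}_n$.

In a standard chart of the Grassmannian containing $\mathfrak g$, consider the affine subspaces of dimension complementary to the orbit of $\mathfrak g$. Those meeting the orbit transversally at some point contain a non-empty Zariski open set. Hence one of them, $Z$, is defined over $\mathbb Q$. After a linear change of coordinates in $V$, the point of intersection is $\mathfrak g$. Put $X=Z\cap\Lambda$.

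The map $\mathfrak c\times Z\to\operatorname{Gr}$, $(\eta,z)\mapsto e^\eta z$, is a local isomorphism at $(0,\mathfrak g)$. Since $\Lambda$ is $GL_n$-stable, it restricts to a local isomorphism $\mathfrak c\times X\to\Lambda$. So every $A$-point of $(\Lambda,\mathfrak g)$ is conjugate to one of $(X,\mathfrak g)$.

Suppose that $\gamma\equiv1$ carries an $A$-point $\mathfrak g_A$ of $X$ to another one. By the inverse function theorem, $\gamma=e^\eta e^\xi$ with $\eta\in\mathfrak m\otimes\mathfrak c$ and $\xi\in\mathfrak m\mathfrak g_A$. As $e^\xi$ fixes $\mathfrak g_A$, the local isomorphism forces $\eta=0$, and the two points agree. Hence the determinant of the tautological subalgebra over $(X,\mathfrak g)$ is universal. ∎

**Remark 3.4.** An admissible deformation that is universal for Artinian bases is universal. Indeed, its classifying map to $(X,\mathfrak g)$ is an isomorphism on completed local rings, hence an isomorphism of germs.

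### 3.3. Extension by invariant ideals

Let $I^1,\dots,I^s$ be Hilbert–Burch ideals that are *invariant*, meaning stable under $\mathfrak g$. Repetitions are allowed. For each $a$ take a new space $W^a$ with coordinates $w^a_0,\dots,w^a_{r_a}$, and put
$$V^+=V\oplus\bigoplus_aW^a,\qquad P^a=\sum_jw^a_j\Delta^a_j(v),\qquad f^+=f\prod_aP^a .$$
We call $D^+=V(f^+)$ the *extension* of $D$ by the $I^a$.

Now let $F$ be a homogeneous admissible deformation of $D$, and let $I^a_A$ be $\mathfrak g_F$-invariant deformations of the $I^a$. The same formula defines $F^+=F\prod P^a_A$. Changing the generators of $I_A^a$ amounts to a substitution $\equiv1$ in the $w^a$, so it does not change the isomorphism class of $F^+$.

**Lemma 3.5** (compare [BP]). *The divisor $D^+$ is linear free, and $F^+$ is an admissible deformation of it. If $\mathfrak g$ is solvable, so is the Lie algebra of $D^+$.*

*Proof.* Each $P^a$ is irreducible, being linear in $w^a$ with coprime coefficients. So $f^+$ is reduced.

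A field $\xi\in\mathfrak g_F$ acts linearly on the minors generating $I^a_A$. Letting it act contragrediently on the $w^a$ gives a linear field $\tilde\xi$ that kills every $P^a_A$. The fields
$$\varepsilon_a=\sum_jw_j^a\,\partial_{w^a_j},\qquad u^a_k=\sum_j(\varphi^a_A)_{jk}\,\partial_{w^a_j}\quad(1\le k\le r_a)$$
are logarithmic too. Together with the $\tilde\xi$, for $\xi$ in a basis of $\mathfrak g_F$, they have a block triangular coefficient matrix whose determinant is a unit multiple of $F^+$.

For $A=\mathbb C$, Saito's criterion now shows that $D^+$ is linear free. For general $A$, we have lifted a basis, so $F^+$ is admissible. Finally, the $\varepsilon_a$ and $u^a_k$ span a solvable ideal with quotient $\mathfrak g$. ∎

**Proposition 3.6.** *Let $A$ be Artinian.*

1. *Every admissible deformation of $D^+$ over $A$ is isomorphic to one of the form $F^+$.*
2. *Suppose that $(F,I^a_A)$ and $(F',I'^a_A)$ give isomorphic deformations of $D^+$. Then $F$ and $F'$ are isomorphic. If $F=F'$, then $I_A^a=I'^a_A$ for all $a$.*

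*Proof.* (1) By Lemma 3.3, we may assume that the deformation $G$ is homogeneous and that $\mathfrak g_G$ contains all the $\varepsilon_a$. By Remark 2.4,
$$\mathfrak g_G=\mathfrak g^0\oplus\bigoplus_aU^a .$$
Here $U^a$ is spanned by $r_a$ fields of the shape $u^a_k$, for some lift $\varphi^a_A$ of $\varphi^a$. The weight zero part $\mathfrak g^0$ consists of block diagonal fields. It is spanned by the $\varepsilon_a$ and $n$ further fields whose $V$-blocks lift a basis of $\mathfrak g$.

These $V$-blocks span a subalgebra, which is $\mathfrak g_F$ for some $F$ by Lemma 3.1. Taking determinants shows that $G$ is a unit multiple of $F^+$.

It remains to check invariance. Since $[\mathfrak g^0,U^a]\subset U^a$, each $\xi\in\mathfrak g_F$ satisfies $\xi(\varphi^a_A)=B\varphi^a_A+\varphi^a_AC$ for matrices $B,C$ over $A$. Applying $\xi$ to $\Delta^a_A\varphi^a_A=0$ gives $(\xi(\Delta^a_A)+\Delta^a_AB)\varphi^a_A=0$. By Lemma 2.3(2), $\xi$ preserves $I^a_A$.

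(2) By Lemma 3.2, some $\gamma\equiv1$ conjugates $\mathfrak g_{F^+}$ to $\mathfrak g_{F'^+}$. We regard both algebras as algebras of endomorphisms of $V^+\otimes A$. They preserve each $W^a\otimes A$, and $\varepsilon_a$ is the projection onto it.

The element $\gamma\varepsilon_a\gamma^{-1}$ induces an idempotent of $(V^+/W^a)\otimes A$ which is $\equiv0$, hence zero. So $\gamma$ preserves each $W^a\otimes A$. It therefore induces an automorphism $\gamma_0$ of $V\otimes A$, which conjugates $\mathfrak g_F$ to $\mathfrak g_{F'}$. Thus $F$ and $F'$ are isomorphic.

The module $U^a$ consists of those elements of the algebra that vanish on all the $W^b$ and have image in $W^a\otimes A$. So $\gamma$ carries $U^a$ to $U'^a$, and hence $\gamma_0$ carries $I^a_A$ to $I'^a_A$.

If $F=F'$, the unipotent matrix $\gamma_0$ preserves the line $AF$, so $\log\gamma_0\in\mathfrak g_F$. Then $\gamma_0$ preserves every $\mathfrak g_F$-invariant ideal. ∎

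## 4. Universality

We start from one rigid divisor and extend it twice. The first extension introduces parameters, and the second identifies some of them.

### 4.1. A rigid divisor and three kinds of ideals

Extend the normal crossing divisor $x_0x_1x_2x_3=0$ by the ideal generated by the four monomials $x_0x_1x_2x_3/x_i$. This is a Hilbert–Burch ideal: its matrix expresses that the four products $x_i\cdot(x_0x_1x_2x_3/x_i)$ are equal. Call the new variables $y_0,\dots,y_3$ and put $z_i=y_i/x_i$. We obtain the linear free divisor $D_0\subset V_0=\mathbb C^8$ with equation
$$f_0=x_0x_1x_2x_3\,P_0,\qquad P_0=x_0x_1x_2x_3\,(z_0+z_1+z_2+z_3).$$
In the coordinates $(x,z)$, its Lie algebra $\mathfrak g_0$ has the basis
$$h_i=x_i\partial_{x_i}\ \ (0\le i\le3),\qquad h=\sum_{i=0}^3 z_i\partial_{z_i},\qquad \tau_j=\partial_{z_j}-\partial_{z_0}\ \ (1\le j\le3).$$
From now on, *weight* refers to the $h_i$ and $h$. A weight space consists of a fixed Laurent monomial in $x$ times forms of a fixed degree in $z$.

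The normal crossing divisor is rigid by Lemma 3.3. A monomial Hilbert–Burch ideal has no non-trivial invariant deformation over it, by Remark 2.4. So Proposition 3.6 shows that **$D_0$ is rigid**.

In what follows the indices $i,j$ lie in $\{1,2,3\}$ and are read modulo $3$. Put $\pi=x_1x_2x_3$ and $\sigma=z_1+z_2+z_3$.

**Definition 4.1.** A *form of type $i$* over a $\mathbb Q$-algebra is an expression
$$[\alpha,\beta]_i=\alpha^{-1}z_{i-1}+z_i+\beta z_{i+1},$$
where $\alpha,\beta$ are units. A triple $(\ell_1,\ell_2,\ell_3)$ of forms of types $1,2,3$ *satisfies $(C_i)$* if $\ell_i^2=\sum_jc_jz_j\ell_j$ for some scalars $c_j$.

Comparing the coefficients of $z_j^2$ shows that $c_j$ is the square of the coefficient of $z_j$ in $\ell_i$. Comparing the three mixed coefficients then shows that $(C_i)$ is equivalent to
$$\ell_i=[\alpha,\beta]_i,\quad\ell_{i+1}=[\beta,\lambda]_{i+1},\quad\ell_{i-1}=[\nu,\alpha]_{i-1},\qquad\alpha\beta\lambda+\frac1{\alpha\beta\nu}=2.\tag{1}$$

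Write $e_j=1/x_j$ and $g_j=\ell_j/x_j$. We define three ideals by their generators:
$$\begin{aligned}
L_i(\ell_i)&=\pi x_i\,(e_1,e_2,e_3,g_i),\\
Q_i(\ell_1,\ell_2,\ell_3)&=\pi^2x_i\,(e_1,e_2,e_3,g_1,g_2,g_3,q),&q&=\ell_i^2/x_i,\\
N_i&=\pi x_ix_{i+1}\,(e_1,e_2,e_3,g_i,q'),&q'&=x_0(z_0+\sigma)/(x_ix_{i+1}).
\end{aligned}$$
In $Q_i$ the triple is required to satisfy $(C_i)$, and in $N_i$ we take $\ell_i=\sigma$. The generators are forms in $x,y$ of degrees $3$, $6$ and $4$ respectively.

**Lemma 4.2.** *For complex forms, $L_i$, $Q_i$ and $N_i$ are $\mathfrak g_0$-invariant Hilbert–Burch ideals. Their $\mathfrak g_0$-invariant deformations over $A$ are as follows.*

1. *Those of $L_i(\ell_i)$ are the ideals $L_i(\tilde\ell_i)$, where $\tilde\ell_i$ is any form of type $i$ over $A$ lifting $\ell_i$.*
2. *Those of $Q_i(\ell_1,\ell_2,\ell_3)$ are the ideals $Q_i(\tilde\ell_1,\tilde\ell_2,\tilde\ell_3)$, where the lifts satisfy $(C_i)$.*
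3. *The ideal $N_i$ has only the trivial one.*

*In (1) and (2) the ideal determines the lifts.*

*Proof.* Write $\ell_j=\sum_ka_{jk}z_k$. Over any coefficient ring we have the linear relations
$$x_1e_1=x_2e_2,\qquad x_1e_1=x_3e_3,\qquad x_jg_j=\sum_ka_{jk}y_ke_k,$$
together with
$$x_iq=\sum_jc_jy_jg_j\ \text{ for }Q_i,\qquad x_{i+1}q'=x_0g_i+y_0e_i\ \text{ for }N_i.\tag{2}$$
In each case there is one relation fewer than there are generators. If we delete the row of $e_1$, the matrix of relations becomes triangular, and its determinant is, up to sign, the first generator of the ideal. Hence its maximal minors are the listed generators, up to a common sign.

Over $\mathbb C$, the first generator is a monomial in $x_1,x_2,x_3$. The last one is $\pi\ell_i$, $(\pi\ell_i)^2$ or $P_0$, and is divisible by no $x_j$. So these are Hilbert–Burch ideals.

The generators are weight vectors, of pairwise distinct weights. Each $\tau_k$ kills $e_j$ and $q'$, sends $g_j$ to a multiple of $e_j$, and sends $q$ to a multiple of $g_i$. This proves invariance, and shows that all the ideals listed in (1)–(3) are invariant deformations.

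Conversely, by Remark 2.4 an invariant deformation has one generator in each of these weights. The $e_j$ are unchanged. The generator $g_j$ becomes $\tilde\ell_j/x_j$ for a linear form $\tilde\ell_j$. This form does not involve $z_0$, because the generator is a polynomial of degree zero in $(x_0,y_0)$. We normalise it uniquely to be of type $j$. This proves (1) and the last assertion.

For (2), the generator $q$ becomes $K/x_i$, with $K$ a quadratic form in $z_1,z_2,z_3$. Invariance under the $\tau_k$ says that every partial derivative of $K$ lies in $A\tilde\ell_i$. Taking $\tilde\ell_i$ as one of the coordinates, we see that $K$ is a unit multiple of $\tilde\ell_i^{\,2}$. By Remark 2.4, the first relation in (2) lifts to a relation of the same weight. The only products of a coordinate and a generator with this weight are $x_iq$ and the $y_jg_j$. So the lifts satisfy $(C_i)$.

For (3), the generator $q'$ becomes $x_0m/(x_ix_{i+1})$, with $m$ a linear form in $z_0,\dots,z_3$. No generator has the weight of $x_0/(x_ix_{i+1})$. Hence $\tau_km=0$ for all $k$, and we may take $m=z_0+\sigma$. The second relation in (2) lifts, and the only products of its weight are $x_{i+1}q'$, $x_0g_i$ and $y_0e_i$. Thus $z_0+\sigma\in A\tilde\ell_i+Az_0$, which gives $\tilde\ell_i=\sigma$. ∎

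Comparing the generators of the weight of $g_j$ or $g_i$, we obtain the following equivalences over any $A$:
$$\begin{aligned}
L_i(\ell)\subset L_i(\ell')&\iff\ell=\ell',\\
(\pi x_i/x_j)\,L_j(\ell)\subset Q_i(\ell_1,\ell_2,\ell_3)&\iff\ell=\ell_j,\\
x_{i+1}L_i(\ell)\subset N_i&\iff\ell=\sigma .
\end{aligned}\tag{3}$$

**Example 4.3.** Extending $D_0$ by $L_1([\alpha,\beta]_1)$ gives the divisor in $\mathbb C^{12}$ with equation
$$f_0\cdot\Big(x_1(w_0x_2x_3+w_1x_1x_3+w_2x_1x_2)+w_3(y_1x_2x_3+\beta x_1y_2x_3+\alpha^{-1}x_1x_2y_3)\Big).$$
By Proposition 3.6 and Lemma 4.2, this two-parameter family is universal at every $(\alpha,\beta)\in(\mathbb C^*)^2$.

### 4.2. Making an inclusion persist

Let $D_1$ be an extension of $D_0$ by a list of invariant Hilbert–Burch ideals. Let $I,I'$ be two members of the list, of degrees $r,r'$, with associated data $\varphi,\Delta,w,P,u_k$ and $\varphi',\Delta',w',P',u'_k$. Suppose that
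$$\mu I'\subset I$$
for a monomial $\mu$ in $x$ of degree $r-r'$. Then $\mu\Delta'=\Delta\iota$ for a constant matrix $\iota$. Let $J$ be the ideal of maximal minors of the $(r+1)\times(r+2)$ matrix of linear forms
$$\psi=[\,\varphi\mid w\mid\iota w'\,].$$

**Proposition 4.4.** *The ideal $J$ is an invariant Hilbert–Burch ideal for $D_1$. Let $F_1=f_0^+$ be the deformation of $D_1$ given by $\mathfrak g_0$-invariant deformations over $A$ of the ideals in the list. Then $J$ has a $\mathfrak g_{F_1}$-invariant deformation if and only if $\mu I'_A\subset I_A$. In that case it has exactly one.*

*Proof.* Up to sign, the minors of $\psi$ are $P$, $\mu P'$, and the minors $R_1,\dots,R_r$ obtained by deleting a column of $\varphi$. The polynomial $P$ is irreducible and involves $w$, while $\mu P'$ does not involve $w$. So they are coprime, and $J$ is the Hilbert–Burch ideal of the transpose of $\psi$. The field $u_l$ replaces the column $w$ by the $l$-th column of $\varphi$. With suitable signs, therefore,
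$$u_l(R_k)=\delta_{kl}\,\mu P'.\tag{4}$$

Assume that $\mu I'_A\subset I_A$, and form $\psi_A$ and $J_A$ in the same way. Let $S$ be the polynomial ring over $A$ in all the variables. By Lemma 2.3(1), $\psi_A$ presents the module $I_AS/(P_A,\mu P'_A)$, so $J_A$ is its zeroth Fitting ideal.

Every $\delta\in\mathfrak g_{F_1}$ preserves $I_AS$, $(P_A)$ and $(\mu P_A')$. The automorphism $1+t\delta$ of $S[t]/(t^2)$ therefore preserves the Fitting ideal, and so $\delta(J_A)\subset J_A$. This proves existence and, for $A=\mathbb C$, the invariance of $J$.

Conversely, let $J_A$ be any invariant deformation and let $M$ be its part of degree $r+1$. Apply Remark 2.4 to the fields $\varepsilon_a$. It shows that $M$ involves no new variables other than $w$ and $w'$, and that
$$M=M_{10}\oplus M_{01}\oplus M_{11},$$
where the indices are the degrees in $w$ and $w'$. The ranks are $1$, $1$ and $r$.

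The fields $u_k$ send $M_{10}$ into $M_{00}=0$. So a generator $\sum c_jw_j$ of $M_{10}$ has $c\varphi_A=0$. By Lemma 2.3(2) and degrees, $M_{10}=AP_A$. In the same way $M_{01}=A\mu_AP'_A$ for some lift $\mu_A$ of $\mu$.

The fields $\tilde h_i$ and $\tilde h$ kill $P'_A$ and preserve $M_{01}$. Hence $A\mu_A$ is stable under the $h_i$ and $h$. The weight space of $\mu$ is spanned by $\mu$, so $M_{01}=A\mu P_A'$.

By (4), the map $(u_1,\dots,u_r):M_{11}\to M_{01}^{\,r}$ is an isomorphism modulo $\mathfrak m$, hence an isomorphism. So $M_{11}$ has a basis
$$\tilde R_k=\sum_jB_{kj}(x,y,w')\,w_j\quad\text{with}\quad u_l(\tilde R_k)=\delta_{kl}\,\mu P'_A .$$
These equations say that $B\varphi_A=\mu P'_A\cdot1_r$. Lemma 2.3(3) gives $\mu P'_A\in I_A[w']$. Taking the coefficients of $w'$, we get $\mu I'_A\subset I_A$.

Finally, two possible matrices $B$ differ by a matrix whose rows annihilate $\varphi_A$ and have degree $r-1$ in $(x,y)$. By Lemma 2.3(2) these rows vanish. So $M$, and with it $J_A$, is unique. ∎

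### 4.3. The family attached to a configuration

**Definition 4.5.** A *configuration* consists of unknown forms $\ell^1,\dots,\ell^m$ of prescribed types, with all three types occurring, and finitely many conditions. Each condition is of one of two kinds:

- $\ell^k=\sigma$;
- a given triple of the unknown forms satisfies $(C_i)$.

Its *solution scheme* is the closed $\mathbb Q$-subscheme $Y\subset(\mathbb G_m^2)^m$ defined by these conditions, where $(C_i)$ is written as in (1).

Given a point of $Y$, let $D_1$ be the extension of $D_0$ by the following ideals:

- $2^k$ copies of $L_i(\ell^k)$ for each $k$, where $i$ is the type of $\ell^k$;
- one ideal $N_i$ for each condition $\ell^k=\sigma$, where $i$ is the type of $\ell^k$;
- one ideal $Q_i$ for each condition $(C_i)$.

Let $D_2$ be the extension of $D_1$ by the ideals $J$ attached to the following inclusions from (3):

- the first copy of $L_i(\ell^k)$ in each of its other copies;
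- that copy, times $x_{i+1}$, in the ideal $N_i$ of each condition $\ell^k=\sigma$;
- for each condition $(C_i)$, the three inclusions in $Q_i$ belonging to the three forms of the triple.

All the matrices involved have coefficients in $\mathcal O(Y)$. We thus obtain a family of divisors $D_2(t)$, $t\in Y(\mathbb C)$, defined over $\mathbb Q$. The copies serve only to label the forms in the proof below.

**Theorem 4.6.** *This family has properties (1)–(3) of Theorem 2.*

*Proof.* Property (1) and the admissibility of the family follow from Lemmas 3.5 and 4.2 and Proposition 4.4.

*Universality.* By Remark 3.4 we may take $A$ Artinian. Apply Proposition 3.6(1) twice, and recall that $D_0$ is rigid. Every admissible deformation of $D_2(t)$ is then given, up to isomorphism, by $\mathfrak g_0$-invariant deformations of the ideals $L,N,Q$, followed by invariant deformations of the ideals $J$.

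By Lemma 4.2, the former are given by lifts of the forms, chosen independently for each ideal and subject to $(C_i)$ in each $Q_i$. By Proposition 4.4 and (3), the latter exist exactly when all lifts of the same $\ell^k$ agree and the conditions $\ell^k=\sigma$ persist. They are then unique. So the deformation is induced by an $A$-point of $(Y,t)$. By Proposition 3.6(2), applied twice, distinct $A$-points give non-isomorphic deformations.

*Distinct fibres.* Suppose that $(D_2(t),0)\cong(D_2(t'),0)$. Passing to tangent cones gives a linear isomorphism $\gamma$ between the two divisors, which matches their irreducible factors.

The linear factors are $x_0,\dots,x_3$. The quartic factors are $P_0$ and the polynomials $P^a$ of the ideals $L$. All other factors have degree at least five. Among the quartics, only $P_0$ lies in every ideal generated by two of $x_0,\dots,x_3$, since the others are irreducible and do not involve $x_0$. Hence $\gamma$ preserves $f_0$ up to a scalar.

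No non-zero constant field on $V_0$ kills $f_0$, since $D_0$ is linear free. So $V_0^*$ is the smallest space of linear forms in which $f_0$ can be written. Therefore $\gamma$ preserves $V_0^*$, and induces a linear automorphism $\gamma_0$ of $D_0$.

The ideal $L$ belonging to $P^a$ is the smallest ideal of $\mathbb C[x,y]$ whose extension contains $P^a$. So $\gamma_0$ matches the ideals $L$ for $t$ with those for $t'$, counted with multiplicity. The multiplicity of an ideal is the sum of $2^k$ over the indices $k$ that produce it. By uniqueness of binary expansions, $\gamma_0$ matches $L_i(\ell^k(t))$ with $L_i(\ell^k(t'))$ for every $k$.

The cubics in $x$ alone that belong to $L_i(\ell)$ have greatest common divisor $x_i$. As all types occur, $\gamma_0$ fixes each of $x_0,\dots,x_3$ up to a scalar. After composing with an element of the torus generated by the $h_i$ and $h$, it fixes $x_0,\dots,x_3$ and $P_0$.

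The linear forms $\gamma_0^*y_i-y_i$, $0\le i\le 3$, are then a relation among the monomials $x_0x_1x_2x_3/x_i$. So they equal $b_ix_i$, with constants $b_i$ of sum zero. Thus $\gamma_0$ is the exponential of a combination of the $\tau_j$, and it preserves every invariant ideal. It follows that $\ell^k(t)=\ell^k(t')$ for all $k$, that is, $t=t'$. ∎

### 4.4. Encoding equations

It remains to show that solution schemes are locally arbitrary. Fix $X$ and $p$ as in Theorem 2. All neighbourhoods and isomorphisms in this subsection are Zariski and defined over $\mathbb Q$. Put $T=\mathbb A^1\setminus\{0,1,2\}$.

**Lemma 4.7.** *A neighbourhood of $p$ is isomorphic to a closed subscheme of some $T^N$ defined by equations of the shapes*
$$rs=t\qquad\text{and}\qquad(2-s)\,t=1,$$
*where $r,s,t$ stand for coordinates, not necessarily distinct.*

*Proof.* Embed a neighbourhood of $p$ as a closed subscheme of $\mathbb A^d$. Call a rational function on $\mathbb A^d$ *good* if it is defined at $p$ and its value there is not $0$, $1$ or $2$. After a rational translation, the coordinates $t_1,\dots,t_d$ are good.

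We first produce some constants. In $T^4$ consider the equations
$$(2-s_k)\,s_{k-1}=1\quad(k=3,4,5),\qquad s_4s_5=s_2 .$$
Put $\kappa=1/(s_2-1)$. The first three equations say that $1/(s_k-1)=\kappa+k-2$. The last becomes $\kappa(\kappa+4)=(\kappa+1)(\kappa+2)$, that is, $\kappa=2$. So they define the reduced point $s_k=(k+1)/k$.

Call a function *attainable* if it is obtained from the $t_i$ and these four constants by finitely many operations
$$rs,\qquad r/s,\qquad 1/(2-s),\qquad 2-1/s,$$
with a good result at each step. Each step adds one coordinate and one equation of the permitted shapes, and that equation determines the new coordinate. So any finite number of steps yields a scheme isomorphic to a neighbourhood of $p$ in $\mathbb A^d$.

Let $\mathcal M$ be the multiplicative group generated by the attainable functions. We establish three properties.

(a) *Good elements of $\mathcal M$ are attainable.* Start from a large power of $3/2$, and multiply or divide by the factors one at a time. All intermediate values have modulus greater than $2$. At the end, divide by that power.

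(b) *If $s\in\mathcal M$ is good, then $2-s\in\mathcal M$.* If $s(p)\ne3/2$, then $1/(2-s)$ is good. If $s(p)=3/2$, then $1/s$ and $2-1/(1/s)$ are good. In particular $\mathcal M$ contains $2=s_2s_3$, $3=2s_2$ and $-1=2-3$.

(c) *If $s\in\mathcal M$ and $s(p)\ne1$, then $1-s\in\mathcal M$.* If $s(p)\neq1/2$, use $1-s=(2-2s)/2$ and (b). If $s(p)=1/2$, use $1-s=-s(1-1/s)$ and the case just treated.

By (c), $\mathcal M$ contains every sum of two of its elements that does not vanish at $p$. So it contains $\mathbb Q^*$. It also contains every $g\in\mathbb Q[t_1,\dots,t_d]$ with $g(p)\neq0$: add the terms of $g$ one at a time to a large integer, and then subtract that integer.

If $g$ is one of the defining equations of $X$, then $3+g$ and $9/2$ are therefore attainable. We impose $g=0$ by the equation $s_2\cdot(3+g)=9/2$. ∎

**Lemma 4.8.** *A neighbourhood of $p$ is isomorphic to an open subscheme of the solution scheme of a configuration.*

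*Proof. Step 1: three sorts of unknowns.* Consider systems whose unknowns are units, each having a *sort* in $\{1,2,3\}$. The constant $1$ is allowed in every sort. The permitted equations are
$$E(\alpha,\beta;\lambda,\nu):\qquad\alpha\beta\lambda+\frac1{\alpha\beta\nu}=2,$$
where, for some $i$, $\alpha$ has sort $i-1$, $\beta$ has sort $i$, and $\lambda,\nu$ have sort $i+1$. We rewrite the equations of Lemma 4.7 in this form near $p$.

Give all the coordinates sort $1$. The equation $(2-s)t=1$ is $E(1,1;s,t)$.

Next let $\alpha,\alpha'$ have sort $3$ and let $\beta,\beta'$ have sort $1$. Suppose that $u=\alpha\beta$ and $u'=\alpha'\beta'$ take the same value at $p$, different from $0,1,2$. Add an unknown $\nu$ of sort $2$ and the equations $E(\alpha,\beta;1,\nu)$ and $E(\alpha',\beta';1,\nu)$. They say that
$$1/\nu=u(2-u)=u'(2-u').$$
The second equality is $(u-u')(2-u-u')=0$. So near $p$ they impose exactly $u=u'$, and they determine the unit $\nu$.

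Using this device, introduce for each coordinate $s$ an unknown $\bar s$ of sort $3$ with $\bar s\cdot1=1\cdot s$. Then express $rs=t$ as $\bar s\cdot r=1\cdot t$.

*Step 2: linking two forms.* Let $[\alpha,\beta]_i$ and $[\beta',\lambda]_{i+1}$ be unknown forms with $\beta=\beta'$ at $p$. We claim that, near $p$, the equation $\beta=\beta'$ can be imposed by adding one form of type $i-1$ and one condition, in such a way that the new form is uniquely determined.

If $\alpha\beta\lambda\ne2$ at $p$, impose $(C_i)$ on the three forms. By (1), this says that $\beta'=\beta$ and that the new form is $[\nu,\alpha]_{i-1}$, with
$$1/\nu=\alpha\beta(2-\alpha\beta\lambda).$$
If $\alpha\beta\lambda=2$ at $p$, impose $(C_{i+1})$ instead. This says that $\beta'=\beta$ and that the new form is $[\lambda,\lambda']_{i-1}$, with
$$\beta\lambda\lambda'=2-1/(\alpha\beta\lambda).$$
In both cases the new entry is a unit near $p$, which proves the claim. We call this operation *linking* the two entries.

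*Step 3: the configuration.* Begin with one form of each type, required to equal $\sigma=[1,1]_i$.

For each unknown $s$ of sort $i$ from Step 1, add a form of type $i$ and a form of type $i+1$. Three links force them to have the shapes $[1,s]_i$ and $[s,1]_{i+1}$: one link between them, and one from each of them to a copy of $\sigma$. For the constant $1$, the copies of $\sigma$ play the role of these two forms.

For each equation $E(\alpha,\beta;\lambda,\nu)$, add a triple of forms subject to $(C_i)$, with entries as in (1). Link each entry to the unknown or constant $s$ that it is meant to equal. If the entry is the second entry of a form of type $j$, link it to $[s,1]_{j+1}$. If it is the first entry of a form of type $j+1$, link it to $[1,s]_j$.

Near the point corresponding to $p$, every form is determined by the unknowns of Step 1, and the remaining conditions are exactly the equations of Step 1. ∎

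*Proof of Theorem 2.* Restrict the family of Theorem 4.6 to an affine neighbourhood of $p$ as in Lemma 4.8. ∎

The Corollary follows from Theorems 1 and 2.

## 5. Koszul free divisors

A free divisor is *Koszul* if the symbols of a basis $\delta_1,\dots,\delta_n$ of $\operatorname{Der}(-\log D)$ form a regular sequence. Their common zero set in $T^*\mathbb C^n$ then has dimension $n$.

Let $\mathcal E=\operatorname{Der}_{\mathbb C^n}/\operatorname{Der}(-\log D)$, with the integrable logarithmic connection given by the Lie bracket, and let $\mathcal C^\bullet=\Omega^\bullet(\log D)\otimes\mathcal E$. We use two results of [To, §§3.1, 3.3, 4.1]:

- the functor of admissible deformations satisfies Schlessinger's conditions (H1) and (H2);
- its tangent space is $\mathcal H^1(\mathcal C^\bullet)_0$.

By [Sch, Theorem 2.11], Theorem 3 is a consequence of the following.

**Proposition 5.1.** *If $D$ is Koszul free, the cohomology sheaves of $\mathcal C^\bullet$ are constructible, with finite dimensional stalks.*

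*Proof.* Let $\mathcal D$ be the sheaf of differential operators, and let $\mathcal V\subset\mathcal D$ be the subring generated by $\mathcal O$ and $\operatorname{Der}(-\log D)$. By [Ca], $\operatorname{gr}\mathcal V$ is the symmetric algebra of $\operatorname{Der}(-\log D)$, and $\mathcal E$ is a left $\mathcal V$-module.

The complex $\Omega^\bullet(\log D)\otimes\mathcal V$ is a locally free resolution of the right $\mathcal V$-module $\Omega^n(D)$, since its graded complex is a Koszul complex. This gives the formula of [CN], also used in [To]:
$$\mathcal C^\bullet[n]\simeq\Omega^n(D)\otimes^L_{\mathcal V}\mathcal E\simeq\Omega^n\otimes^L_{\mathcal D}\mathcal N,\qquad\mathcal N=\mathcal D\otimes^L_{\mathcal V}\mathcal E(D).$$

As $\mathcal E(D)$ is $\mathcal O$-coherent, its filtration concentrated in degree zero is good. Locally, choose a filtered free resolution over $\mathcal V$ whose graded complex is a free resolution over $\operatorname{gr}\mathcal V$. Then $\mathcal H^{-k}(\mathcal N)$ is $\mathcal D$-coherent, and for the induced good filtration its graded module is a subquotient of
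$$\mathcal Tor_k^{\operatorname{gr}\mathcal V}\big(\operatorname{gr}\mathcal D,\ \mathcal E(D)\big).$$
This sheaf vanishes for $k>2n$. It is killed by the symbols of the $\delta_i$, because they act as zero on the second argument.

So $\mathcal N$ is a bounded complex with holonomic cohomology. By Kashiwara's theorem [Ka], the de Rham complex of such a complex is constructible. ∎
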